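# Globally optimal local integrals of motion and their localization lengths

Claude

*Autonomous unpublished manuscript*

## Abstract

A complete set of binary local integrals of motion (LIOMs) is a labeling of the $2^L$ eigenstates of a spin chain by bit strings. Peng *et al.* proposed choosing the labeling that has the largest overlap with the physical spins. They approximated it by a greedy sort and observed localization numerically. We show that the global optimum can be found in $O(8^L)$ operations, the cost of exact diagonalization, and we prove that it is exponentially localized, uniformly in $L$, once ties are broken by a small random perturbation. The proof assumes that the chain has some set of LIOMs, unknown to the algorithm, that is weakly dressed away from dilute resonances and has decay length below $1/\ln4$. This threshold is sharp, and the assumptions hold in strongly disordered interacting chains with limited level attraction. For nearest-neighbor Hamiltonians we also prove that the LIOM, interaction and dynamical localization lengths obey $\kappa^{-1}\ge\xi^{-1}+(\ln 2)/2$ and $\xi'\le\xi$. The first relation doubles the coefficient of $\xi^{-1}$ in the standard inequality.

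## I. Introduction

Strong disorder can prevent an isolated interacting system from reaching equilibrium [1,2]. This phenomenon, many-body localization (MBL), is described by a complete set of commuting, spin-like LIOMs [3,4]. For disordered chains with limited level attraction, their existence follows from Imbrie's multiscale construction [5] and its recent successors [6,7]. LIOMs are far from unique, since every bijection between eigenstates and bit strings defines a complete set of conserved spins. It was therefore suggested early on that the bijection should be fixed by optimization [4].

In practice LIOMs are obtained by time averaging, which does not give binary operators [8], by flow equations [9], by matching eigenstates to reference wave functions [10–12], or by sorting eigenstates according to their polarizations [13,14]. Peng *et al.* [14] aim to maximize the overlap with the physical spins, and they point out that their recursive sort need not reach the optimum. Craps *et al.* [15] optimize one binary LIOM at a time and leave the joint optimization of a complete set as an open problem. To our knowledge, the locality of the output of all these labeling procedures rests on numerical evidence. It does not follow simply from the existence of localized LIOMs. A labeling can be changed along a cycle of exponentially many eigenstates, and tiny gains accumulated along the cycle can pay for a large change at a distant site.

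Here we solve the joint optimization problem for the overlap criterion and prove that its solution is local. With a small random tie-breaking term, the optimal set differs from any sufficiently localized set only by relabelings inside small blocks. It thus inherits the localization length of the best such set without any knowledge of it. We find the critical decay length up to which this holds, and we strengthen the inequality between localization lengths that was tested in Ref. [14]. All results are analytical.

## II. Algorithm

Let $H$ be a nondegenerate Hamiltonian of $L$ spins-1/2 with eigenstates $|n\rangle$. A complete set of binary integrals of motion has the form

$$\tau_z^j=\sum_n b_j(n)\,|n\rangle\langle n|,$$

where $n\mapsto b(n)$ is a bijection onto $\{\pm1\}^L$. Its total overlap with the physical spins is

$$F=2^{-L}\sum_j \mathrm{Tr}(\tau_z^j\sigma_z^j).$$

Exact maximizers of $F$ can be nonlocal for a trivial reason. If spin $j$ is decoupled and sits in a purely transverse field, then $\langle n|\sigma_z^j|n\rangle=0$ for all $n$. One can then multiply $\tau_z^j$ by all the other LIOMs without changing $F$. Some way of breaking ties is therefore needed.

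As in Ref. [14], let $\hat O^j_{r,k}$ be the Pauli strings whose furthest nontrivial factor is at distance $r$ from $j$, with the identity counted under $r=0$. We replace $\sigma_z^j$ by

$$A_j=\sigma_z^j+\sum_{r\ge0}G_{j,r},\qquad G_{j,r}=\eta\,4^{-4r-1}\sum_k g^j_{r,k}\hat O^j_{r,k}, \tag{1}$$

where the $g^j_{r,k}$ are independent and uniform in $[-1,1]$. There are at most $4^{2r+1}$ strings at distance $r$, so $\|G_{j,r}\|\le\eta16^{-r}$ and $\|A_j-\sigma_z^j\|\le2\eta$. Throughout, $\|\cdot\|$ is the operator norm. Let $F_\eta$ be the overlap with $A_j$ in place of $\sigma_z^j$.

The algorithm has three steps.

1. Diagonalize $H$ and evaluate $t_j(n)=\langle n|A_j|n\rangle$.
2. Give each pair of an eigenstate $n$ and a string $b$ the score $\sum_j b_jt_j(n)$.
3. Find the perfect matching of eigenstates to strings with the largest total score.

**Theorem 1.** *For every $\eta\ge0$, the algorithm returns a global maximizer of $F_\eta$ in $O(8^L)$ arithmetic operations. Its overlap $F/L$ is within $4\eta$ of the largest possible value.*

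*Proof.* The total score of a matching is $2^LF_\eta$. The Hungarian method solves an $N\times N$ assignment problem in $O(N^3)$ operations [16], and here $N=2^L$. The numbers $t_j(n)$ require $L$ matrix products, which take $O(L7^L)$ operations with Strassen multiplication. Finally, $|F-F_\eta|\le2\eta L$ for every labeling. ∎

We will use two standard facts about assignments [16]. An optimal bijection is also optimal among all joint distributions with uniform marginals (Birkhoff–von Neumann). A bijection is optimal if and only if there are *prices* $\psi(b)$ such that the label of each $n$ maximizes its score minus the price (duality).

The greedy sort can miss the optimum already for $L=2$. Let $|{\downarrow\downarrow}\rangle$ be an eigenstate. In the basis of the other three eigenstates, let

$$|{\downarrow\uparrow}\rangle=(6,5,3)/\sqrt{70},\qquad |{\uparrow\downarrow}\rangle=(4,-3,-3)/\sqrt{34}.$$

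The sort of Ref. [14] starts with site 1, because $36/70>16/34$, and ends with $F=36/70+9/34=927/1190$. Labeling the first of the three states $\uparrow\downarrow$ and the second $\downarrow\uparrow$ gives $F=25/70+16/34=985/1190$.

## III. Results

### A. Localization of the optimal operators

We describe a localized chain by a random diagonalizing unitary $U$ and a random collection of *resonant intervals*, both independent of the $g^j_{r,k}$. Write $|a\rangle$, with $a\in\{\pm1\}^L$, for the eigenstate that $U$ produces from the product state $a$. Let $R$ be the union of the resonant intervals, and let $d(x,y)$ be the number of sites of $[x,y]$ outside $R$. We assume the following.

**(H1) Dilute resonances.** Pairwise disjoint intervals $I_1,\dots,I_n$ are all resonant with probability at most $\prod_i p^{|I_i|^\alpha}$.

**(H2) Quasi-locality.** If $O$ acts on sites $\le x$, $O'$ acts on sites $\ge y>x$, and $d(x,y)\ge1$, then for $V=U$ and $V=U^\dagger$,

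$$\|[O,VO'V^\dagger]\|\le\varepsilon\, e^{-d(x,y)/\xi_0}\|O\|\|O'\|.$$

**(H3) Polarization.** For $j\notin R$ and all $a$, $\;|\langle a|\sigma_z^j|a\rangle-a_j|\le1/4$.

No decay and no polarization are required inside $R$. The algorithm has no access to $U$ or $R$.

Hypothesis (H2) gives local approximations in the usual way [17]. Let $O$ act on $[x,y]$, and let $\mathcal E$ average over conjugation by all Pauli strings on the sites $\le x'$ and $\ge y'$, where $x'<x$ and $y'>y$. If $d(x',x)\ge1$ and $d(y,y')\ge1$, then

$$\|UOU^\dagger-\mathcal E(UOU^\dagger)\|\le\varepsilon\big(e^{-d(x',x)/\xi_0}+e^{-d(y,y')/\xi_0}\big)\|O\|. \tag{2}$$

For an operator attached to site $j$, let $\mathrm{tail}_n$ denote its norm distance from the operators supported in $[j-n,j+n]$. We define $\tau_x^j$ as the operator that flips $b_j$, using the eigenstate phases supplied by $U$.

**Theorem 2.** *Fix $\xi_*<1/\ln4$ and $\alpha,\theta\in(0,1)$. There are constants $C$ and $M$, independent of $L$, with the following property. Put*

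$$\ell_0=\lceil C\ln(1/\eta)\rceil,\qquad \ell_k=\ell_0M^k(k!)^2 .$$

*Suppose that $0<\eta\le1/C$ and that (H1)–(H3) hold with $\xi_0\le\xi_*$, $\varepsilon\le1/C$ and $p\le\ell_0^{-5}$.*

*(a) Almost surely the maximizer of $F_\eta$ is unique. The chain splits into intervals $B$, called blocks, such that the optimal label of $|a\rangle$ satisfies $b_B=\pi_B(a_B)$ for a permutation $\pi_B$ of $\{\pm1\}^B$.*

*(b) For each site $j$ and each $k\ge0$, the following holds with probability at least $1-e^{-2^k}/\ell_0$. The block containing $j$ has at most $\ell_k$ sites, and*

$$\mathrm{tail}_n(\tau_z^j),\ \mathrm{tail}_n(\tau_x^j)\le2\varepsilon\,e^{-(1-\theta)n/\xi_0}\qquad\text{for all }n\ge\ell_k. \tag{3}$$

*For $k=0$ one also has $b_j=a_j$ on this event.*

The exceptional probability decays faster than any power of $\ell_k$. Since the output does not depend on the choice of $U$, Eq. (3) applies with the smallest admissible $\xi_0$. The parameter $\eta$ can be as small as $\exp(-\mathrm{const}\cdot p^{-1/5})$, so the overlap given up in breaking ties is smaller than any power of the resonance probability.

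The proof constructs prices that are a sum of strictly local terms (Appendix A). An isolated resonance, together with a wide collar, admits such prices unless a local assignment problem is nearly degenerate (Appendix B). The perturbation in Eq. (1) makes near degeneracies rare (Appendix C), and an induction over length scales covers the whole chain (Appendix D).

The hypotheses hold in a microscopic model. Consider

$$H=\sum_x h_x\sigma_z^x+\sum_I\gamma^{|I|}u_IW_I . \tag{4}$$

Here $I$ runs over intervals, $W_I$ is a fixed Hermitian operator on $I$ with $\|W_I\|\le1$, and the $h_x,u_I$ are independent and uniform in $[0,1]$. *Limited level attraction* means that, for every interval $J$ and every $s>0$, the restriction of $H$ to $J$ has two levels closer than $s$ with probability at most $C_0^{|J|}s^{\nu_0}$, for fixed $C_0,\nu_0>0$.

Under this assumption and for small $\gamma$, De Roeck, Hannani and Huveneers construct $U$ and $R$ with three properties (Theorem 1 and Corollary 3 of Ref. [6]). The constants $\alpha,c_1,c_2,C_1>0$ do not depend on $L$ or $\gamma$.

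- Hypothesis (H1) holds with $p=\gamma^{c_1}$.
- For $j\notin R$, $\;|\langle a|\sigma_z^j|a\rangle-a_j|\le C_1\gamma^{c_2}$.
- For $O$ supported on an interval $I$, each of $UOU^\dagger$ and $U^\dagger OU$ is a sum of operators $O_J$ supported on intervals $J\supset I$, with $\sum_Jp^{-|(J\setminus I)\setminus R|}\|O_J\|\le C_1\|O\|$.

The second property gives (H3). For (H2), take $\|O\|=\|O'\|=1$ and note that $\|[O,VO'V^\dagger]\|=\|[V^\dagger OV,O']\|$. Expanding the conjugated operator in either expression bounds this norm by both $2C_1p^{d(x,y-1)}$ and $2C_1p^{d(x+1,y)}$. One of the two exponents is at least $d(x,y)/2$. Hence (H2) holds with $\varepsilon=2C_1p^{1/4}$ and $e^{-1/\xi_0}=p^{1/4}$.

**Corollary.** *For the chain (4) with limited level attraction and sufficiently small $\gamma$, the conclusions of Theorem 2 hold for every $L$ and every $\eta$ with $\exp(-\gamma^{-c_1/6})\le\eta\le1/C$. The optimal LIOMs have localization length $O(1/|\ln\gamma|)$.*

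### B. Localization lengths

In terms of a complete set, $H=\sum_SV_S\prod_{i\in S}\tau_z^i$. Following Refs. [2,14], the *interaction localization length* $\kappa$ describes the decay $e^{-r/\kappa}$ of a typical coupling $V_S$ of range $r$. The *dynamical localization length* $\xi'$ describes the decay $e^{-l/\xi'}$ of the effective field on a LIOM from terms that reach to distance $l$. We measure the *LIOM localization length* $\xi$ by operator-norm tails, as in Eq. (3). This differs from a fit to individual Pauli weights.

A term of $H$ halfway between two LIOMs at distance $r$ meets tails of size $e^{-r/2\xi}$. This gives the coefficient $1/2$ in the inequality of Ref. [2], which Ref. [14] tested in the form $\kappa^{-1}\ge(\xi^{-1}-\ln2)/2$. As in the Rayleigh–Ritz principle, however, the contributions of first order in the tails cancel.

**Theorem 3.** *Let $H$ be a sum of one term of norm at most $h$ on each nearest-neighbor bond. Consider any complete set and two sites $j,k$ at distance $r\ge2$. Suppose that $\tau_x^j$ and $\tau_x^k$ satisfy $\mathrm{tail}_n\le\Lambda e^{-n/\xi}$ for all $n\ge0$. Then*

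$$\Big\|\sum_{S\ni j,k}V_S\prod_{i\in S}\tau_z^i\Big\|\le C_\xi\,h\,\Lambda^2\,r\,e^{-r/\xi}, \tag{5}$$

*where $C_\xi$ depends only on $\xi$.*

*Proof.* Put $X=\tau_x^j$ and $Y=\tau_x^k$. Let $|0\rangle$ be any eigenstate. Denote the energies of $|0\rangle$, $X|0\rangle$, $Y|0\rangle$ and $|1\rangle=XY|0\rangle$ by $E_0,E_X,E_Y,E_1$. The eigenvalue of the operator in Eq. (5) on $|0\rangle$ is $\Delta/4$, where $\Delta=E_0-E_X-E_Y+E_1$.

Let $X_n,Y_n$ be the best approximants of radius $n$. Take $n=\lfloor r/2\rfloor-1$ and put $\beta=\Lambda e^{-n/\xi}$. No bond touches both supports, so $[X_n,Y_n]=0$ and $[[H,X_n],Y_n]=0$. The matrix element of the second identity is

$$\Delta\,\langle1|X_nY_n|0\rangle=\langle1|X_n(H-E_Y)Y_n|0\rangle+\langle1|Y_n(H-E_X)X_n|0\rangle. \tag{6}$$

The operator $H-E_Y$ annihilates both $Y|0\rangle$ and $\langle1|X$. The first term on the right therefore equals

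$$\langle1|(X_n-X)\Big([H,Y_n-Y]-(E_Y-E_0)(Y_n-Y)\Big)|0\rangle. \tag{7}$$

An operator of radius $m$ touches at most $2m+2$ bonds. Writing $Y-Y_n=\sum_{m\ge n}(Y_{m+1}-Y_m)$ gives $\|[H,Y_n-Y]\|\le C_\xi hr\beta$, where $C_\xi$ may change from line to line. It follows that

$$|E_Y-E_0|\le\|[H,Y]\|\le C_\xi hr(1+\beta).$$

If $\beta\le1/5$, then expression (7) and its counterpart with $X$ and $Y$ exchanged are at most $C_\xi hr\beta^2$ in modulus, while $|\langle1|X_nY_n|0\rangle|\ge1/2$. Hence $|\Delta|\le C_\xi hr\beta^2$. If $\beta>1/5$, the same bound follows from $|\Delta|\le2\|[H,Y]\|$. Finally, $\beta^2\le\Lambda^2e^{-(r-3)/\xi}$. ∎

There are $2^{r-1}$ sets $S$ with extreme sites $j$ and $k$. By Parseval's identity, the root mean square of their couplings is at most $2^{-(r-1)/2}$ times the right side of Eq. (5). The median of $|V_S|$ is at most $\sqrt2$ times the root mean square.

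The effective field on $j$ from terms reaching exactly to distance $l$ has two parts: terms that contain $j+l$, and terms that contain $j-l$ but not $j+l$. Each part arises from the operator in Eq. (5), with $k=j\pm l$, by averaging over the excluded bits. Averaging does not increase the norm. We conclude that

$$\kappa^{-1}\ge\xi^{-1}+\frac{\ln2}{2},\qquad \xi'\le\xi. \tag{8}$$

For nearest-neighbor chains covered by Theorem 2, these relations apply to the optimal LIOMs with $\xi=\xi_0/(1-\theta)$. Indeed, if Eq. (3) holds at both sites for $n\ge\ell$, one can take $\Lambda=e^{\ell/\xi}$. In this regime, maximizing the overlap localizes the interactions as well as the operators.

### C. Single-resonance model: sharpness of the threshold

A resonance has $4^n$ configurations of its surroundings within distance $n$, while more distant spins perturb it by about $e^{-n/\xi_0}$. If $\xi_0>1/\ln4$, then for every $n$ some configuration can leave the choice of label to those distant spins. This competition between entropy and decay resembles the avalanche criterion [18], although here the chain itself stays localized.

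**Theorem 4.** *Let $\xi_0>1/\ln4$ and $\varepsilon>0$. There are $\eta_1>0$ and $n_0$ such that every chain $[-N,N]$ with $N\ge n_0$ admits a unitary satisfying (H2) and (H3), with $R=\{0\}$, and having the following property. For all $0\le\eta\le\eta_1$ and all values of the $g^j_{r,k}$, every maximizer has $\mathrm{tail}_n(\tau_z^0)\ge1/2$ for all $n\le N-n_0$.*

Using this unitary with probability $p$, and the identity otherwise, also satisfies (H1). The constant $1/\ln4$ in Theorem 2 therefore cannot be increased.

*Proof.* List the nonzero sites as $k_1,k_2,\ldots=1,-1,2,-2,\dots$, and put $\lambda=e^{-1/(2\xi_0)}>1/2$. For small $s>0$ let

$$U=\exp\Big[-\frac i2\sigma_y^0\Big(\frac\pi2-s\sum_m\lambda^m\sigma_z^{k_m}\Big)\Big],$$

and let $H=U(\sum_kh_k\sigma_z^k)U^\dagger$ with generic $h_k$. In the state $|a\rangle$, each spin $k\ne0$ has $\sigma_z^k=a_k$, which gives (H3). Spin 0 points along $a_0(\cos\vartheta,0,\sin\vartheta)$, where $\vartheta=s\sum_m\lambda^ma_{k_m}$.

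The unitary is a product of commuting gates, and the gate on sites $(0,k)$ is within $se^{-|k|/\xi_0}$ of the identity. The commutators in (H2) vanish if $x<0<y$. If $x\ge0$, they vanish once the gates with $k\ge y$ are deleted, so they are $O(se^{-y/\xi_0})$, while $d(x,y)\le y$. The case $y\le0$ is symmetric. Thus (H2) holds for small $s$.

Let $a'$ collect the bits other than $a_0$, and write $t_0(a)=a_0f(a')+v(a')$. Then $|v|\le2\eta$ and $|f-\sin\vartheta|\le2\eta$. With prices $\psi(b)=b_0v(b')$, the score minus the price is

$$\sum_{k\ne0}b_kt_k(a)+a_0b_0f(a')+b_0[v(a')-v(b')].$$

Choosing $b'\ne a'$ loses at least $2-4\eta$ in the first term and gains at most $4\eta$ in the last. The choices $b'=a'$, $b_0=a_0\,\mathrm{sgn}f(a')$ form a bijection, with either sign where $f=0$. For small $\eta$, every maximizer therefore has this form.

Raising $a_{k_m}$ from $-1$ to $+1$ changes $\sin\vartheta$ by $2s\lambda^m[1+O(s^2)]$. It changes $f-\sin\vartheta$ by $O(\eta\lambda^m)$. Indeed, the terms $G_{0,r}$ that reach $k_m$ have total norm $O(\eta4^{-m})$, and the others see only a rotation of spin 0 by $2s\lambda^m$.

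Choose $n_0$ with $\lambda+\dots+\lambda^{n_0}>1$. If $s$ and $\eta/s$ are small enough, then every prefix $w$ of $(a_{k_1},a_{k_2},\dots)$ of length less than $2N-n_0$ satisfies

$$f(w,-,+,\dots,+)>f(w,+,-,\dots,-). \tag{9}$$

Call $w$ *undecided* if $f(w,-,\dots,-)<0<f(w,+,\dots,+)$. The empty prefix is undecided. By Eq. (9), if $w$ is undecided, then so is $(w,+)$ or $(w,-)$. Hence there is an undecided prefix of length $2n$.

Its two constant completions, with $a_0=+1$, are eigenstates with opposite values of $\tau_z^0$. On $[-n,n]$ they differ only by a rotation of spin 0 through an angle $O(s)$. An operator on $[-n,n]$ within $1/2$ of $\tau_z^0$ would have norm at most $3/2$ and expectation values in these states differing by at least 1. This is impossible for small $s$. ∎

## IV. Conclusion and Outlook

The best of the $(2^L)!$ eigenstate labelings under the overlap criterion can be found at the same asymptotic cost as diagonalization. With random tie-breaking, it gives exponentially localized LIOMs in chains of any length that satisfy (H1)–(H3), up to the sharp decay length $1/\ln4$. For nearest-neighbor chains, its interactions obey Eq. (8).

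The result does not establish MBL itself. Its application to Eq. (4) uses limited level attraction, and we have not verified (H1)–(H3) for the Heisenberg chain simulated in Ref. [14]. Two further questions remain open. One is whether the physical disorder already breaks ties well enough to allow $\eta=0$. The other is whether the optimal LIOMs stay localized in the Frobenius norm beyond $1/\ln4$, since Theorem 4 concerns the operator norm.

## Appendix A: Rigid intervals

Set

$$\mu=\min(1/\xi_*,2),\qquad c_0=\frac{\mu-\ln4}{4},\qquad \nu=\mu-2c_0=\ln4+2c_0,\qquad \delta=\frac{c_0}{40}.$$

Hypothesis (H2) holds with $\mu$ in place of $1/\xi_0$. It suffices to prove Theorem 2 for $\theta\le c_0\delta/10$. We take $C$ so large that $\zeta=\varepsilon+4\eta$ satisfies

$$\frac{4\zeta e^\nu}{1-e^{-2c_0}}\le\frac12. \tag{A1}$$

In particular, $\zeta\le1/32$.

Intervals may extend beyond the chain. Integers outside $[1,L]$ count as nonresonant sites without a spin, and they are omitted from configurations and from sums over spins. We write $t_j(a)=\langle a|A_j|a\rangle$.

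**Lemma 1.** *If $x\notin R$, $j\le x$, and $a,a'$ agree on all sites $\le x$, then*

$$|t_j(a)-t_j(a')|\le\zeta e^{-\mu d(j,x)}.$$

*The mirror statement also holds.*

*Proof.* We have $|a'\rangle=UPU^\dagger|a\rangle$, where $P$ is a product of $\sigma_x$ operators on sites $>x$. The difference is thus at most $\|[A_j,UPU^\dagger]\|$. Put $d=d(j,x)\ge1$. By (H2), $\sigma_z^j$ contributes at most $\varepsilon e^{-\mu d}$.

The term $G_{j,r}$ contributes at most $2\eta16^{-r}e^{-\mu(d-r)}$. For $j+r\le x$ this follows from (H2). For $j+r>x$ it follows from the trivial commutator bound, since then $r\ge d$. Summing over $r$ and using $e^\mu/16<1/2$ proves the claim. ∎

For an interval $B=[x,y]$ with $x,y\notin R$, define

$$w_j^B=e^{-\mu d(x,j)}+e^{-\mu d(j,y)},\qquad j\in B.$$

By Lemma 1, changing $a$ outside $B$ changes $t_j(a)$ by at most $\zeta w_j^B$.

Call such an interval *rigid* if there are a permutation $\pi_B$ of $\{\pm1\}^B$ and a function $\psi_B$ on $\{\pm1\}^B$ for which the loss

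$$c_B(a,b)=\sum_{j\in B}\big[\pi_B(a_B)_j-b_j\big]t_j(a)+\psi_B(b_B)-\psi_B(\pi_B(a_B))$$

satisfies

$$c_B(a,b)\ge\sum_{j\in B}w_j^B\,\mathbf 1[b_j\ne\pi_B(a_B)_j] \tag{A2}$$

for all $a$ and $b$.

A single nonresonant site is rigid, with $\pi_B$ the identity and $\psi_B=0$. We call it a *singleton*. Indeed, (H3) gives $a_jt_j(a)\ge1/2$, so the loss for $b_j\ne a_j$ is at least 1. This exceeds $2w_j^B=4e^{-\mu}$, so singletons satisfy Eq. (A2) with a factor of two to spare.

Suppose that the chain is covered by disjoint rigid intervals, and let $\pi$ be the product of the $\pi_B$. For any labeling $a\mapsto b(a)$, the prices cancel in the sum over $a$, and

$$F_\eta(\pi)-F_\eta(b)=2^{-L}\sum_a\sum_Bc_B(a,b(a)). \tag{A3}$$

The right side is positive unless $b=\pi$. Such a cover therefore proves Theorem 2(a).

## Appendix B: Merging intervals around a resonance

Let $J=[z-D,z+D]$, $m=\lfloor\delta D\rfloor$ and $I=[z-m,z+m]$. We always assume $D\ge D_0$, where $D_0$ is large and depends only on $\mu$. Fix $a_i=+1$ outside $J$.

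For an interval $I'\subset I$ and a configuration $e$ on $J\setminus I'$, give each permutation $\rho$ of $\{\pm1\}^{I'}$ the score

$$S_e(\rho)=\sum_{v\in\{\pm1\}^{I'}}\sum_{j\in I'}\rho(v)_j\,t_j(v,e).$$

Call $J$ *tied* if $|R\cap J|\le\theta D$ and, for some $I'$ and $e$, the scores of the two best permutations differ by at most

$$\omega=2^{2m+1}e^{-\nu D}.$$

**Lemma 2.** *Suppose that $J$ is partitioned into intervals, called tiles, of three kinds: one core $K\ni z$ with nonresonant end sites, singletons, and longer rigid intervals. Suppose that both end sites of $J$ are singletons, and that the core and the longer tiles together have at most $\theta D$ sites. If $J$ is not tied, then $J$ is rigid.*

*Proof.* Let $\pi_0$ act as the identity on $K$ and as $\pi_u$ on every other tile $u$. Let $I'$ be the union of the tiles contained in $I$. It is an interval containing $K$ and all sites within $m-\theta D\ge\delta D/2$ of $z$.

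Define a permutation $\pi_J$ as follows. It agrees with $\pi_0$ outside $I'$. On $I'$ it applies the maximizer $\rho_e$ of $S_e$, where $e=a_{J\setminus I'}$. We will show that $\pi_J$ minimizes the total of the cost

$$\mathcal C(a,b)=-\sum_{j\in J}b_jt_j(a)-\frac32\sum_{j\in J}w_j^J\,\mathbf 1[b_j\ne\pi_J(a)_j],$$

even though this cost rewards deviations from $\pi_J$.

*Step 1: decomposition of the cost.* Define $c_K$ using the identity permutation and zero prices. Up to terms that depend only on $a$ or only on $b$, we have $\mathcal C=\sum_u\mathcal C_u-\Phi$. Here $\mathcal C_u=c_u$ for tiles inside $I'$, while

$$\mathcal C_u=c_u-\frac32\sum_{j\in u}w_j^J\,\mathbf 1[b_j\ne\pi_0(a)_j]$$

for tiles outside $I'$. The term $\Phi$ is the part of the reward with $j\in I'$.

At least $(1-2\delta)D$ nonresonant sites lie between $I$ and either end of $J$. Hence

$$0\le\Phi\le3|I|e^{-\mu(1-2\delta)D}\le e^{-\nu D}. \tag{B1}$$

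On every tile other than the two ends of $J$, we have $w_j^J\le e^{-\mu}w_j^u\le w_j^u/4$. At the two ends $w_j^J\le w_j^u$, and singletons have a factor of two to spare. For every $u\ne K$ we therefore obtain

$$\mathcal C_u\ge\frac12\sum_{j\in u}w_j^u\,\mathbf 1[b_j\ne\pi_0(a)_j]. \tag{B2}$$

*Step 2: the outermost deviation.* Let $\chi$ be a permutation of $\{\pm1\}^J$ with minimal total cost. Suppose, for a contradiction, that it differs from $\pi_0$ at some site outside $I'$.

Among the sites where $\chi(a)$ and $\pi_0(a)$ differ for some $a$, choose $j_*$ with the largest $s=|j_*-z|$. Then $s\ge\delta D/2$ and $j_*\notin K$. By symmetry, assume $j_*>z$. Let $T$ be the union of the tiles that meet $[z-s,z+s]$, so that $|T|\le2s+1+\theta D$.

Outside $T$ we have $\chi=\pi_0$. Fixing $a$ outside $T$ therefore fixes $b=\chi(a)$ there, and $\chi$ induces a permutation of $\{\pm1\}^T$. Fix an exterior configuration for which the deviation at $j_*$ occurs. Let $a_T$ be uniform, and put $q_j=\Pr[b_j\ne\pi_0(a)_j]$. Then

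$$q_{j_*}\ge2^{-|T|}. \tag{B3}$$

The induced permutation has minimal cost for this exterior configuration. By the Birkhoff–von Neumann theorem, the law of $(a_T,b_T)$ minimizes the expected cost among all laws with uniform marginals.

*Step 3: decay of the deviations.* Let $u_0=K$, and let $u_1,u_2,\dots$ be the successive tiles of $T$ to its right. There are at most $D$ of them. Put

$$y_i=\sum_{j\in u_i}w_j^{u_i}q_j,\qquad Y_n=\sum_{i>n}y_i .$$

Let $x$ be the right end of $u_n$, which is nonresonant. Form a competing law by keeping $(a,b)$ on the sites $\le x$. On the remaining sites of $T$, draw $a$ afresh, uniformly and independently, and set $b=\pi_0(a)$ there. Both marginals are still uniform.

Under the new law, $\mathcal C_u=0$ for all tiles to the right of $x$. For the other tiles, $\mathcal C_u$ changes only through $t_j(a)$ at sites where $b_j\ne\pi_0(a)_j$. Minimality, Lemma 1 and Eqs. (B1) and (B2) give

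$$\frac12Y_n\le e^{-\nu D}+2\zeta\sum_{j\le x}q_je^{-\mu d(j,x)}.$$

Every tile contains a nonresonant site. For $j\in u_i$ with $1\le i\le n$, this implies $e^{-\mu d(j,x)}\le w_j^{u_i}e^{-\mu(n-i)}$. For $j$ in $K$ or to its left, it implies $e^{-\mu d(j,x)}\le e^{-\mu n}$. Using $y_i\le Y_{i-1}$ and $n\le D$, we find

$$Y_n\le2|J|e^{-\nu n}+4\zeta\sum_{i=1}^ne^{-\mu(n-i)}Y_{i-1}.$$

Induction on $n$, with Eq. (A1), yields $Y_n\le4|J|e^{-\nu n}$.

The site $j_*$ lies in a tile $u_i$ with $i-1\ge s-\theta D$, because all but $\theta D$ sites of $J$ are singletons. Also $w_{j_*}^{u_i}\ge e^{-\mu\theta D}$. Together with Eq. (B3), this gives

$$2^{-(2s+1+\theta D)}\le q_{j_*}\le4|J|\,e^{(\mu+\nu)\theta D}e^{-\nu s}.$$

Since $\nu-\ln4=2c_0$, it follows that $2c_0s\le5\theta D+\ln(8|J|)$. The left side is at least $c_0\delta D$, whereas $5\theta D\le c_0\delta D/2$. This is impossible for $D\ge D_0$. Hence $\chi=\pi_0$ outside $I'$.

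*Step 4: identification of the minimizer.* For each $e$, the permutation $\chi$ now induces a permutation $\rho$ of $\{\pm1\}^{I'}$. Replacing it by $\rho_e$ cannot lower the cost, so Eq. (B1) gives

$$S_e(\rho_e)-S_e(\rho)\le2^{|I'|}e^{-\nu D}\le\omega.$$

Since $|R\cap J|\le\theta D$ and $J$ is not tied, $\rho=\rho_e$. Thus $\chi=\pi_J$.

Duality for the cost $\mathcal C$ now supplies prices $\psi_J$ for which Eq. (A2) holds with $\frac32w_j^J$ in place of $w_j^J$, as long as $a=+1$ outside $J$. Changing $a$ outside $J$ changes the contribution of each deviating site by at most $2\zeta w_j^J\le w_j^J/2$. Hence Eq. (A2) holds for all $a$. ∎

## Appendix C: Probability of ties

The next argument adapts the isolation lemma [19], in the form used in smoothed analysis [20]. The additional step is to show that a local change of $A_j$ can move a single entry of the local score table.

**Lemma 3.** *Conditionally on $U$ and the resonant intervals, $J$ is tied with probability at most $\eta^{-1}e^{-c_0D}$. These events are conditionally independent for disjoint intervals.*

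*Proof.* The event depends only on the coefficients $g^j$ with $j\in I$, which gives independence. Assume $|R\cap J|\le\theta D$. Fix $I'$, $e$, a site $j\in I'$ and a configuration $v\in\{\pm1\}^{I'}$.

Let $P_{v'}$ be the projector onto the eigenstates with $a_{I'}=v'$. It is the conjugate by $U$ of a projector on $I'$. Let $\mathcal E$ average out the sites outside $[z-2m,z+2m]$. This interval contains a nonresonant site on each side of $I$, so Eq. (2) gives $\|P_{v'}-\mathcal E(P_{v'})\|\le2\varepsilon\le1/4$.

The matrix

$$\mathcal M_{v''v'}=\langle v'',e|\,\mathcal E(P_{v'})\,|v'',e\rangle$$

has nonnegative entries, unit row sums and diagonal entries at least $3/4$. In the maximum row sum norm it is within $1/2$ of the identity, so its inverse has norm at most 2. The Hermitian operator

$$Z=\sum_{v'}(\mathcal M^{-1})_{v'v}\,\mathcal E(P_{v'})$$

therefore satisfies $\|Z\|\le2$ and $\langle v'',e|Z|v'',e\rangle=\delta_{v''v}$.

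It is a combination of at most $4^{4m+1}$ Pauli strings, each within distance $3m$ of $j$ and with coefficient at most 2 in modulus. By Eq. (1), adding $sZ$ to $A_j$ translates $g^j$ by $s\mathbf h$, where $\|\mathbf h\|_1\le32\cdot4^{16m}/\eta$.

Let $\Gamma$ be the best score $S_e$ with $\rho(v)_j=+1$ minus the best score with $\rho(v)_j=-1$. The translation changes $\Gamma$ by exactly $2s$. The set $|\Gamma|\le\omega$ thus meets each line parallel to $\mathbf h$ in a segment of length $\omega\|\mathbf h\|_2$. The projection of a cube $[-1,1]^N$ along $\mathbf h$ has volume $2^{N-1}\|\mathbf h\|_1/\|\mathbf h\|_2$. Hence

$$\Pr[|\Gamma|\le\omega]\le\omega\|\mathbf h\|_1/2.$$

If the two best permutations have scores within $\omega$, then $|\Gamma|\le\omega$ for any pair $(j,v)$ at which they differ. There are at most $(2m+1)^3\,2^{2D+1}$ choices of $(I',j,v,e)$. The probability of a tie is therefore at most

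$$64(2m+1)^3\,4^{17m}\,e^{-2c_0D}/\eta .$$

Since $17\delta\ln4<0.6\,c_0$, this is at most $e^{-c_0D}/\eta$ for $D\ge D_0$. ∎

## Appendix D: Rare regions and proof of Theorem 2

We organize the obstacles into a sparse hierarchy, following the method of Refs. [5,21,22]. Put $Q=\lceil22/\theta\rceil$, and choose an integer $M\ge150Q/\theta$ with $M^\alpha\ge4$. Then take $C\ge4/c_0$ large. This makes $\ell_0$ as large as needed and ensures $\eta^{-1}\le e^{c_0\ell_0/4}$.

A *defect* is a resonant interval, or a tied interval with $D\ge\ell_0$. Its *level* is the least $k$ for which its length is at most $\ell_k$. Let $X_0$ be the set of sites in defects of level 0. For $k\ge1$, let $X_k$ consist of

- the sites in defects of level $k$, and
- the sites $x\in X_{k-1}$ for which some $y\in X_{k-1}$ satisfies $4\ell_{k-1}<|x-y|\le\ell_k$.

A tied interval must meet the chain. By Lemma 3 and the Borel–Cantelli lemma, there are almost surely finitely many defects. Then $X_k$ is empty for large $k$.

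### 1. Probability estimate

Unfolding the definition, the event $x\in X_k$ has a witness, which is a family of defects within distance $2\ell_k$ of $x$. They are pairwise disjoint because of the condition $|x-y|>4\ell_{k-1}$. By Lemma 3 and (H1), the probability of a given witness is at most the product of the bounds for its defects.

Let $p_k$ be the sum of these products over all possible witnesses at $x$, maximized over $x$. Let $\tilde p_k$ be the corresponding sum over single defects of level $k$. Then $\Pr[x\in X_k]\le p_k$, and

$$p_0=\tilde p_0\le\ell_0^2p\le\ell_0^{-3},\qquad p_k\le\tilde p_k+2\ell_kp_{k-1}^2 .$$

For $k\ge1$ and large $\ell_0$,

$$\tilde p_k\le\ell_k^2\Big(p^{\ell_{k-1}^\alpha}+\eta^{-1}e^{-c_0\ell_{k-1}/2}\Big)\le2\ell_k^2\,e^{-\ell_{k-1}^\alpha}.$$

For large $\ell_0$ we also have $4\ell_{k+1}^2\le\ell_k^3$ for all $k\ge0$, and $2^{k+1}\le\ell_{k-1}^\alpha$ for all $k\ge1$. These bounds give $\tilde p_k\le\frac12e^{-2^k}\ell_{k+1}^{-2}$ for all $k\ge0$. Induction then yields

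$$\Pr[x\in X_k]\le p_k\le e^{-2^k}\ell_{k+1}^{-2}. \tag{D1}$$

### 2. Construction of the blocks

Let $Z_k$ be a maximal subset of $X_k\setminus X_{k+1}$ whose points are more than $4\ell_k$ apart. By the definition of $X_{k+1}$, they are in fact more than $\ell_{k+1}$ apart. Every site of a defect of level $k$ belongs to $X_i\setminus X_{i+1}$ for some $i\ge k$, and so lies within $4\ell_i$ of a point of $Z_i$.

Let $N_i$ be the set of sites within $2Q\ell_i$ of $Z_i$, and put $N_{<k}=\bigcup_{i<k}N_i$. For $i<k$, an interval $T$ with $|T|\ge\ell_k$ meets at most $3|T|/\ell_{i+1}$ components of $N_i$. Each has at most $5Q\ell_i$ sites. Therefore

$$|T\cap N_{<k}|\le15Q|T|\sum_{i\ge0}\frac1{M(i+1)^2}\le\frac\theta6|T|. \tag{D2}$$

By Eq. (D2), for each $z\in Z_k$ we can choose integers

$$r_z\in(4\ell_k,5\ell_k],\qquad D_z\in(Q\ell_k,(Q+1)\ell_k]$$

such that the four sites $z\pm r_z$ and $z\pm D_z$ lie outside $N_{<k}$. Define the core $K_z=[z-r_z,z+r_z]$ and the interval $J_z=[z-D_z,z+D_z]$. We say that they have *rank* $k$.

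Intervals $J_z$ of equal rank are disjoint. An interval of lower rank avoids the four chosen sites, so it lies inside $K_z$, inside $J_z\setminus K_z$, or outside $J_z$.

*Claim: if $J_z$ meets no core of higher rank, then it is rigid.*

We argue by induction on the rank $k$. The interval $J_z$ is not tied. Otherwise it would be a defect of level greater than $k$, and $z$ would lie in a core of higher rank.

Similarly, every resonant site of $J_z$ is within $4\ell_k$ of $z$ or belongs to an interval $J_{z'}$ of lower rank. In particular, the four chosen sites are nonresonant.

Partition $J_z\setminus K_z$ into the maximal lower-rank intervals $J_{z'}$ that it contains, together with singletons. None of these $J_{z'}$ meets a core of rank higher than its own. A core of rank less than $k$ is excluded by maximality, one of rank $k$ by the position of $J_{z'}$, and one of rank greater than $k$ by assumption. By induction, these intervals are rigid.

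By Eq. (D2), they and $K_z$ together have at most $11\ell_k+\theta(2D_z+1)/6\le\theta D_z$ sites. Lemma 2 proves the claim.

The maximal intervals $J_z$ satisfy the assumption of the claim, and all sites outside them are nonresonant. These intervals and the remaining singletons form a cover by disjoint rigid intervals. Equation (A3) proves part (a), with the blocks given by their intersections with the chain.

### 3. Tails

Fix $j$ and $k$. Consider the event that, for every $i\ge k$, no point of $X_i$ is within $2\ell_{i+1}$ of $j$. By Eq. (D1), it fails with probability at most

$$\sum_{i\ge k}5e^{-2^i}/\ell_{i+1}\le e^{-2^k}/\ell_0.$$

On this event, $j$ is a singleton or lies in an interval of rank less than $k$. Its block therefore has at most $\ell_k$ sites. If $k=0$, then $j$ is a singleton and $b_j=a_j$.

Now let $\ell_i\le n<\ell_{i+1}$ with $i\ge k$. The interval $[j-n,j+n]$ meets no $N_{i'}$ with $i'\ge i$. By Eq. (D2), each of $[j-n,j-1]$ and $[j+1,j+n]$ contains at least $(1-\theta)n$ singletons. These sites are nonresonant and lie outside the block of $j$.

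By part (a), both $\tau_z^j$ and $\tau_x^j$ have the form $UOU^\dagger$, where $O$ is a unitary supported on that block. Equation (2), with $x'=j-n-1$ and $y'=j+n+1$, gives Eq. (3). ∎
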